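\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ha}{\mathcal{H}^a}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bn}{\bm{n}}
\newcommand{\be}{\bm{e}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bS}{\bm{S}}
\newcommand{\X}{\bm{X}}
\newcommand{\et}{\bm{e}_{\rm t}}
\newcommand{\p}{\partial}
\newcommand{\SB}{{\rm SB}}
\DeclareMathOperator{\dv}{div}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

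\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the 3D-3D to 3D-1D limit for a thin blood vessel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the 3D-3D Darcy--Stokes model of perfusion around a thin vessel with a free end converges to the 3D-1D Darcy--Poiseuille model. Ohm and Strikwerda obtained this limit with error $O(\epsilon^{1/6}\abs{\log\epsilon})$, $\epsilon$ being the largest radius of the vessel, by way of a third model built from a Green's function. We compare the two systems directly and, under the same hypotheses, obtain $O(\epsilon^{1/2})$. The proof rests on a maximum principle for the 3D-1D system and on a right inverse of the divergence whose leading part is Poiseuille flow. Combined with the known estimates for the Green's function model, it also improves the 3D-3D to 1D rate, velocity included, to $\epsilon^{1/2}\abs{\log\epsilon}$.
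\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the flow of blood along a thin, curved vessel and out through its permeable wall into a porous tissue. Our aim is a simple justification of the step from Stokes flow inside the vessel (the 3D-3D model) to Poiseuille's law on its centerline (the 3D-1D model). The estimates must hold up to the free end of the vessel, where the radius vanishes and Poiseuille's law degenerates.

Both models, in the form used here, are due to Ohm and Strikwerda \cite{partI,partII}. The main result of \cite{partII} bounds the difference between their pressures by $C\epsilon^{1/6}\abs{\log\epsilon}$, and we know of no other proof. The argument there passes through a fully 1D integrodifferential model, whose analysis occupies \cite{partI}. That model supplies two inputs for an explicit velocity ansatz: weighted bounds on three derivatives of the interior pressure, and the fact that the exterior pressure varies little around each cross section. For related work, we refer to the modeling error estimates for scalar elliptic problems in \cite{laurino,heltai} and to the Reynolds equation for a tube with a percolating wall in \cite[Appendix]{kozlov}.

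Neither input is needed here, for two reasons. First, the 3D-1D solution minimizes an energy that decreases under truncation, so both of its pressures lie between $0$ and the inlet pressure. This gives all the pointwise information that we use. Second, we do not prescribe the velocity by a formula. We take the wall flux of the 3D-1D solution with its full angular dependence, extend it into the vessel, and remove the divergence of the extension. The field that removes the divergence turns out to be Poiseuille flow, up to a small error. The resulting velocity is exactly incompressible and exactly normal to the wall, and it solves the Darcy part of the system exactly. The only residual is in the momentum equation, and it is estimated with one derivative of the pressure.

The lemma on the divergence also yields the pressure estimate and the Korn inequality. Apart from elementary facts about Sobolev spaces, the proof of the main theorem quotes only Hardy's inequality and Bogovski\u{\i}'s theorem for star-shaped domains. It uses no result of \cite{partI,partII}.

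Several of the techniques are borrowed. The last step, in which the error equation is tested first with the error and then with an inverse divergence of the pressure error, follows \cite{partII}. Solving the divergence equation cell by cell, after subtracting a field that carries the flux, is classical for pipes \cite{LS,galdi}, and the resulting $\epsilon^{-1}$ scaling is known \cite{marusic,partII}. Cells that shrink toward a spheroidal tip appear in \cite{free_ends} and \cite[Appendix A.1]{partII}. The passage from the divergence equation to Korn's inequality is standard; see \cite[Section 4]{duran}. A maximum principle for the local part of the 1D equation is used in \cite{partI}, where numerical evidence suggests that the full 1D equation has none.

\subsection{Setup}\label{sec:setup}
The hypotheses are those of \cite[Section 1.1]{partII}. The tissue is the half space $\R^3_+=\{z>0\}$. The centerline is a $C^3$ curve $\X:[0,1]\to\overline{\R^3_+}$, parameterized by arclength, which leaves the plane $z=0$ at a right angle at $s=0$. For some $c_\Gamma>0$ it satisfies
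\begin{equation}\label{eq:cGamma}
\abs{\X(s)-\X(t)}\ge c_\Gamma\abs{s-t}\,,\qquad {\rm dist}(\X(s),\{z=0\})\ge c_\Gamma s\,.
\end{equation}

\begin{definition}[Admissible radius]\label{def:rad}
We call $a:[0,1]\to[0,1]$ admissible if $a\in C^2[0,1)$, $\sup a=1$, and
\begin{gather}
\abs{aa'}\le a_\star\,,\qquad \abs{a^3a''}\le a_{\star\star}\,,\qquad a\ge a_0>0\ \text{ on }[0,1-\delta]\,,\label{eq:astar}\\
\abs{a(s)-\sqrt{1-s^2}}\le C\epsilon^2\sqrt{1-s^2}\quad\text{for }s>1-\delta\,.\label{eq:spheroidal}
\end{gather}
\end{definition}

The function $a$ may depend on $\epsilon$, but the constants in this definition may not. There is no loss in taking $\delta\le\frac12$. We write $R(s)=\epsilon a(s)$.

Let $(\et,\be_1,\be_2)$ be a Bishop frame \cite{bishop}, so that $\et=\X'$ and $\be_i'=-k_i\et$ with $k_i\in C^1$. Near the centerline we use the coordinates
\begin{equation}\label{eq:coords}
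\bx=\X(s)+y_1\be_1(s)+y_2\be_2(s)=\X(s)+r\be_r(s,\theta)\,,\qquad y=(r\cos\theta,r\sin\theta)\,.
\end{equation}
The vessel and its wall are $\V_\epsilon=\{r<R(s),\ 0<s<1\}$ and $\Gamma_\epsilon=\{r=R(s),\ 0<s<1\}$. The inlet $B_\epsilon$ is the cross section $s=0$, the exterior is $\Omega_\epsilon=\R^3_+\setminus\overline{\V_\epsilon}$, and $\bn$ is the outward unit normal of $\V_\epsilon$.

We denote the $L^2$ inner product and norm on $\V_\epsilon$ by $(\cdot,\cdot)$ and $\norm{\cdot}$, and add a subscript $\Gamma$ or $\Omega$ for those on $\Gamma_\epsilon$ or $\Omega_\epsilon$. Constants $c,C>0$ depend only on $\X$, the constants in Definition \ref{def:rad}, and the coefficients $\mu,\kappa,\zeta>0$ below. The notation $f\asymp g$ means $cg\le f\le Cg$.

\subsection{The models}
Let $\E(\bu)$ be the symmetric gradient and $\Sigma^\epsilon=2\mu\E(\bu^\epsilon)-p^\epsilon{\bf I}$. Given an inlet pressure $p_0\in\R$, the 3D-3D system is
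\begin{equation}\label{eq:3D3D}
\begin{gathered}
\dv\Sigma^\epsilon=0\,,\quad \dv\bu^\epsilon=0\quad\text{in }\V_\epsilon\,,\qquad \Delta q^\epsilon=0\quad\text{in }\Omega_\epsilon\,,\qquad \Sigma^\epsilon\bn=-p_0\bn\quad\text{on }B_\epsilon\,,\\
\bu^\epsilon\times\bn=0\,,\qquad \bu^\epsilon\cdot\bn=-\zeta\epsilon^4\p_{\bn}q^\epsilon=-\kappa\epsilon^3\big(\Sigma^\epsilon\bn\cdot\bn+q^\epsilon\big)\quad\text{on }\Gamma_\epsilon\,.
\end{gathered}
\end{equation}
The 3D-1D system, for $p=p(s)$ with $p(0)=p_0$, is
\begin{equation}\label{eq:3D1D}
\begin{gathered}
\Delta q=0\quad\text{in }\Omega_\epsilon\,,\qquad -\p_{\bn}q=\frac{\kappa}{\zeta\epsilon}(p-q)\quad\text{on }\Gamma_\epsilon\,,\\
\int_0^{2\pi}\p_{\bn}q\,\mathcal J_\epsilon\,d\theta=-\frac{\pi}{8\zeta\mu}(a^4p')'\,,
\end{gathered}
\end{equation}
where $dS=\mathcal J_\epsilon\,d\theta\,ds$ is the area element of $\Gamma_\epsilon$. In both systems the exterior pressure decays at infinity and has zero normal derivative on $\p\Omega_\epsilon\setminus\Gamma_\epsilon$.

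Solutions are understood weakly, as in \cite[Definitions 2.1 and 4.1]{partII}. The spaces are
\begin{align*}
D^{1,2}(\Omega_\epsilon)&=\{g\in L^6(\Omega_\epsilon):\nabla g\in L^2\}\,, &\norm{g}_{D^{1,2}}&=\norm{\nabla g}_\Omega\,,\\
\Ha&=\{\gamma\in L^2(0,1):a^2\gamma'\in L^2\}\,, &\norm{\gamma}_{\Ha}^2&=\norm{\gamma}_{L^2(0,1)}^2+\norm{a^2\gamma'}_{L^2(0,1)}^2\,,
\end{align*}
and $\bm V=\{\bw\in H^1(\V_\epsilon)^3:\bw\times\bn=0\text{ on }\Gamma_\epsilon\}$, with inner product
\[
(\bu,\bw)_{\bm V}=2\mu\big(\E(\bu),\E(\bw)\big)+\frac1{\kappa\epsilon^3}(\bu\cdot\bn,\bw\cdot\bn)_\Gamma\,.
\]
A triple $(\bu^\epsilon,p^\epsilon,q^\epsilon)\in\bm V\times L^2(\V_\epsilon)\times D^{1,2}$ solves \eqref{eq:3D3D} if $\dv\bu^\epsilon=0$ and
\begin{subequations}\label{eq:weak3D}
\begin{align}
(\bu^\epsilon,\bw)_{\bm V}-(p^\epsilon,\dv\bw)+(q^\epsilon,\bw\cdot\bn)_\Gamma+p_0\int_{B_\epsilon}\bw\cdot\bn&=0&&\text{for all }\bw\in\bm V\,,\label{eq:weakS}\\
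\zeta\epsilon^4(\nabla q^\epsilon,\nabla g)_\Omega-(\bu^\epsilon\cdot\bn,g)_\Gamma&=0&&\text{for all }g\in D^{1,2}\,.\label{eq:weakD}
\end{align}
\end{subequations}
For a weight $\omega:[0,1]\to[0,1]$, define
\begin{equation}\label{eq:dform}
d_\omega\big((p,q),(\gamma,g)\big)=\zeta(\nabla q,\nabla g)_\Omega+\frac\kappa\epsilon\big(\omega(p-q),\gamma-g\big)_\Gamma+\frac\pi{8\mu}\int_0^1a^4p'\gamma'\,ds\,.
\end{equation}
A pair $(p,q)\in\Ha\times D^{1,2}$ with $p(0)=p_0$ solves \eqref{eq:3D1D} if, with $\omega\equiv1$,
\begin{equation}\label{eq:weak1D}
d_\omega\big((p,q),(\gamma,g)\big)=0\qquad\text{for all }(\gamma,g)\in\Ha\times D^{1,2}\text{ with }\gamma(0)=0\,.
\end{equation}

\subsection{Theorem statements}
The first estimate below is \cite[Theorem 1.4]{partII}, with $\epsilon^{1/2}$ in place of $\epsilon^{1/6}\abs{\log\epsilon}$. The second describes the velocity in terms of the 3D-1D solution.

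\begin{theorem}[3D-3D to 3D-1D error estimate]\label{thm:main}
Let $\V_\epsilon$ be as in section \ref{sec:setup} and let $p_0\in\R$. For all sufficiently small $\epsilon$, the solutions of \eqref{eq:3D3D} and \eqref{eq:3D1D} satisfy
\begin{equation}\label{eq:main}
\frac1{\abs{\V_\epsilon}^{1/2}}\norm{p^\epsilon-p}+\norm{q^\epsilon-q}_{D^{1,2}}\le C\epsilon^{1/2}\abs{p_0}
\end{equation}
and
\begin{equation}\label{eq:mainvel}
\frac1{\epsilon\abs{\V_\epsilon}^{1/2}}\Big\|\nabla\bu^\epsilon-\frac{rp'}{2\mu}\,\et\otimes\be_r\Big\|+\frac1{\abs{\Gamma_\epsilon}^{1/2}}\norm{\epsilon^{-3}\bu^\epsilon-\kappa(p-q)\bn}_\Gamma\le C\epsilon^{1/2}\abs{p_0}\,.
\end{equation}
\end{theorem}

In the proof, the exponent $\frac12$ comes from the inlet alone. All other errors, including those from the free end, are of relative size $O(\epsilon)$. We make no claim that the exponent is optimal.

\subsection{1D approximation}\label{sec:1D}
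Theorem \ref{thm:main} also sharpens the comparison with the 1D model in \cite[Theorem 1.6]{partII}. Let $\mathcal G_N(\bx,\bm y)=\frac1{4\pi}(\abs{\bx-\bm y}^{-1}+\abs{\bx-\bm y^*}^{-1})$, where $*$ is reflection in $z=0$. The 1D model consists of $p^\SB(0)=p_0$ and
\begin{align}
q^\SB(\bx)&=\frac\pi{8\zeta\mu}\int_0^1\mathcal G_N\big(\bx,\X(\sqrt{1-\epsilon^2}\,t)\big)\,(a^4p^\SB_s)_s(t)\,dt\,,\label{eq:qSB}\\
(a^4p^\SB_s)_s&=16\mu\kappa\,a\,\big(p^\SB-\langle q^\SB\rangle\big)\,,\label{eq:pSB}
\end{align}
where $\langle\cdot\rangle$ is the average over $\theta$ on $\Gamma_\epsilon$. The velocity ansatz of \cite{partII} is
\begin{equation}\label{eq:USB}
\bU^\SB=\frac{(r^2-R^2)h}{4\mu}\,\et-\frac{\p_s\big((r^2-2R^2)h\big)}{16\mu}\,r\be_r\,,\qquad h=\phi\,p^\SB_s\,.
\end{equation}
Here $0\le\phi(s)\le1$ is a smooth cutoff, equal to $1$ for $s\le1-2\epsilon^{4/3}$ and to $0$ for $s\ge1-\epsilon^{4/3}$, with $\abs{\phi^{(j)}}\le C\epsilon^{-4j/3}$ for $j=1,2$. (The bound for $j=2$ is used in \cite{partII} without being displayed.)

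Like \cite{partII}, we take the theory of the 1D model from \cite{partI}. The following statement does not involve the Stokes system, and it plays no part in the proof of Theorem \ref{thm:main}.

\begin{theorem}[Properties of the 1D model {\cite[Section 1.3]{partI}}]\label{thm:partI}
For small $\epsilon$, the system \eqref{eq:qSB}--\eqref{eq:pSB} has a unique solution. It satisfies
\begin{gather}
\abs{a\,p^\SB_s}+\abs{a^{-1}(a^4p^\SB_s)_s}+\abs{\log\epsilon}^{-1}\abs{a\,(a^4p^\SB_s)_{ss}}\le C\epsilon^{-1/2}\abs{p_0}\quad\text{on }(0,1)\,,\label{eq:partIa}\\
\norm{p^\SB-p}_{\Ha}+\epsilon^{-1/2}\norm{(p^\SB-q^\SB)-(p-q)}_\Gamma+\norm{q^\SB-q}_{D^{1,2}}\le C\epsilon^{1/2}\abs{\log\epsilon}\abs{p_0}\,.\label{eq:partIb}
\end{gather}
\end{theorem}

In \cite{partI} the radius is also assumed to decrease near the tip. This follows from Definition \ref{def:rad}, by \eqref{eq:slope} below.

\begin{theorem}[3D-3D to 1D convergence]\label{thm:1D}
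Under the hypotheses of Theorem \ref{thm:main},
\begin{multline*}
\frac1{\abs{\V_\epsilon}^{1/2}}\Big(\epsilon^{-2}\norm{\bu^\epsilon-\bU^\SB}+\epsilon^{-1}\norm{\nabla(\bu^\epsilon-\bU^\SB)}+\norm{p^\epsilon-p^\SB}\Big)\\
+\frac1{\epsilon^3\abs{\Gamma_\epsilon}^{1/2}}\norm{\bu^\epsilon-\bU^\SB}_\Gamma+\norm{q^\epsilon-q^\SB}_{D^{1,2}}\le C\epsilon^{1/2}\abs{\log\epsilon}\abs{p_0}\,.
\end{multline*}
\end{theorem}

We prove Theorem \ref{thm:main} in section \ref{sec:main} and deduce Theorem \ref{thm:1D} in section \ref{sec:1Dproof}. Two inequalities for the thin domain are proved in Appendix \ref{sec:app}. By linearity, we take $p_0=1$ from now on, and $\epsilon$ is always small.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}
By \eqref{eq:cGamma} and the bound on the curvature, the coordinates \eqref{eq:coords} are one-to-one for $r<2\epsilon$. Points with $s>0$ lie in $\R^3_+$, since the vertical component of $\be_r$ is $O(s)$. With $J=1-k_1y_1-k_2y_2=1+O(\epsilon)$, we have $d\bx=J\,dy\,ds$ and
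\begin{equation}\label{eq:graddiv}
\begin{aligned}
\nabla\bw&=\p_{y_1}\bw\otimes\be_1+\p_{y_2}\bw\otimes\be_2+J^{-1}\p_s\bw\otimes\et\,,\\
J\dv\bw&=\p_{y_1}(Jw^1)+\p_{y_2}(Jw^2)+\p_sw^{\rm t}\,,
\end{aligned}
\end{equation}
where $w^1,w^2,w^{\rm t}$ are the components of $\bw$ in the frame. On the wall,
\begin{equation}\label{eq:normal}
\bn=\frac{J\be_r-R'\et}{\sqrt{J^2+(R')^2}}\,,\qquad dS=R\sqrt{J^2+(R')^2}\,d\theta\,ds\,.
\end{equation}

Definition \ref{def:rad} gives
\begin{equation}\label{eq:slope}
a^2\asymp1-s\quad\text{on }[0,1]\,,\qquad aa'=-s+O(\epsilon)\quad\text{on }(1-\delta,1)\,.
\end{equation}
The first claim is immediate. For the second, put $t=1-s$ and $\eta=a-\sqrt{1-s^2}$. On $[s,s+\epsilon t]$ we have $\abs\eta\le C\epsilon^2t^{1/2}$ and $\abs{\eta''}\le Ct^{-3/2}$. Taylor's formula on this interval gives $\abs{\eta'(s)}\le C\epsilon t^{-1/2}$, and the claim follows.

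In particular $\abs{aa'}\ge\frac14$ near the tip, so the wall is a Lipschitz graph there. Hence $\V_\epsilon$ and $\Omega_\epsilon$ have Lipschitz boundaries, which we use only to take traces and integrate by parts. Moreover,
\begin{equation}\label{eq:area}
dS\asymp\epsilon(a+\epsilon)\,d\theta\,ds\,,\qquad\abs{\Gamma_\epsilon}\asymp\epsilon\,,\qquad\abs{\V_\epsilon}\asymp\epsilon^2\,.
\end{equation}

Let $D(s)=\{\abs y<R(s)\}$ be the cross section at $s$. Let $\V(s)$ and $\Gamma(s)$ be the parts of $\V_\epsilon$ and $\Gamma_\epsilon$ between this cross section and the tip. The Poincar\'e inequality on a disk reads
\begin{equation}\label{eq:disk}
\int_{D(s)}\abs\bw^2\,dy\le CR^2\bigg(\int_{D(s)}\abs{\nabla_y\bw}^2\,dy+\int_0^{2\pi}\abs{\bw(R,\theta,s)}^2\,d\theta\bigg)\,.
\end{equation}
We also use two cases of Hardy's inequality \cite[Theorem 330]{HLP}. If $\gamma(0)=0$ and $F(1)=0$, then
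\begin{equation}\label{eq:hardy}
\int_0^1\gamma^2\,ds\le4\int_0^1(1-s)^2(\gamma')^2\,ds\,,\qquad\int_0^1\frac{F^2}{(1-s)^3}\,ds\le\int_0^1\frac{(F')^2}{1-s}\,ds\,.
\end{equation}

\subsection{Key inequalities}
The Poiseuille field with flux $F(s)$, and its gradient in the cross section, are
\begin{equation}\label{eq:pois}
\bv_F=\frac{2F}{\pi R^4}(R^2-r^2)\,\et\,,\qquad\bS[F]=-\frac{4rF}{\pi R^4}\,\et\otimes\be_r\,.
\end{equation}
Integration over cross sections gives
\begin{equation}\label{eq:Snorm}
\norm{\bS[F]}^2\le C\int_0^1\frac{F^2}{R^4}\,ds\,.
\end{equation}
Our first lemma says that Poiseuille flow accounts for the whole loss of $\epsilon^{-1}$ in inverting the divergence.

\begin{lemma}[Inverse of the divergence]\label{lem:div}
Let $f\in L^2(\V_\epsilon)$ and $F(s)=\int_{\V(s)}f\,d\bx$. There is $\bv\in H^1(\V_\epsilon)^3$ with $\bv=0$ on $\Gamma_\epsilon$, $\dv\bv=-f$, and
\begin{equation}\label{eq:div}
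\norm{\nabla\bv-\bS[F]}\le C\norm f\,,\qquad\norm{\nabla\bv}\le C\epsilon^{-1}\norm f\,.
\end{equation}
If $F\equiv0$, we may take $\bv\in H^1_0(\V_\epsilon)^3$.
\end{lemma}

\begin{lemma}[Korn and Poincar\'e inequalities]\label{lem:korn}
Every $\bw\in H^1(\V_\epsilon)^3$ satisfies
\begin{equation}\label{eq:korn}
\norm{\nabla\bw}\le C\big(\norm{\E(\bw)}+\epsilon^{-1}\norm\bw_\Gamma\big)\,,\qquad\norm\bw\le C\big(\epsilon\norm{\nabla\bw}+\epsilon^{1/2}\norm\bw_\Gamma\big)\,.
\end{equation}
\end{lemma}

Both lemmas are proved in Appendix \ref{sec:app}. For $\bw\in\bm V$ we have $\abs\bw=\abs{\bw\cdot\bn}$ on the wall, and therefore
\begin{equation}\label{eq:Vnorm}
\norm{\nabla\bw}+\epsilon^{-3/2}\norm\bw_\Gamma\le C\norm\bw_{\bm V}\,.
\end{equation}
The lemmas also show that $\bm V$ is a Hilbert space and that $\dv:\bm V\to L^2(\V_\epsilon)$ is onto. The coupling terms in \eqref{eq:weak3D} are skew-symmetric, so \eqref{eq:weak3D} has a unique solution by the usual Lax--Milgram argument for Stokes systems.

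\subsection{Properties of the 3D-1D model}
It is convenient to seal the very tip of the vessel in the reduced model. Let $\chi(s)$ equal $1$ for $s\le1-2\epsilon^2$ and $0$ for $s\ge1-\epsilon^2$, and be linear in between. By \eqref{eq:slope} and \eqref{eq:area},
\begin{equation}\label{eq:chi}
a\ge c\epsilon\ \text{ on }{\rm supp}\,\chi\,,\qquad\abs{\Gamma(1-2\epsilon^2)}\le C\epsilon^4\,.
\end{equation}

\begin{lemma}[Sealed tip]\label{lem:sealed}
Problem \eqref{eq:weak1D} has a unique solution $(p,q)$ for $\omega=1$ and a unique solution $(p_\chi,q_\chi)$ for $\omega=\chi$. All four functions take values in $[0,1]$. Furthermore, $\norm{\nabla q_\chi}_\Omega\le C$ and
\begin{equation}\label{eq:sealerr}
\norm{p-p_\chi}_{\Ha}+\epsilon^{-1/2}\norm{(p-q)-(p_\chi-q_\chi)}_\Gamma+\norm{q-q_\chi}_{D^{1,2}}\le C\epsilon^{3/2}\,.
\end{equation}
The function $p_\chi$ is Lipschitz, with $\abs{p_\chi'}\le C/a$, and its Poiseuille flux is
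\begin{equation}\label{eq:flux}
Q(s):=-\frac{\pi R^4}{8\mu}\,p_\chi'(s)=\kappa\epsilon^3\int_{\Gamma(s)}\chi\,(p_\chi-q_\chi)\,dS\,.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\epsilon$, the symmetric form $d_\omega$ is bounded on $\Ha\times D^{1,2}$. By \eqref{eq:slope} and the first inequality in \eqref{eq:hardy}, it is coercive on pairs with $\gamma(0)=0$. Thus \eqref{eq:weak1D} has exactly one solution, which is the unique minimizer of the energy $d_\omega((p,q),(p,q))$ subject to $p(0)=1$.

Composing both functions with $t\mapsto\min\{1,\max\{0,t\}\}$ preserves the constraint and increases none of the three terms of the energy. By uniqueness, the minimizer takes values in $[0,1]$. The competitor $(1,0)$ has energy at most $\kappa\epsilon^{-1}\abs{\Gamma_\epsilon}\le C$, which bounds $\norm{\nabla q_\chi}_\Omega$.

The difference $e=(p-p_\chi,q-q_\chi)$ is a test pair for both problems. Hence
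\[
d_1(e,e)=-\frac\kappa\epsilon\big((1-\chi)(p_\chi-q_\chi),\,(p-q)-(p_\chi-q_\chi)\big)_\Gamma\le\frac{2\kappa}\epsilon\abs{\Gamma(1-2\epsilon^2)}\le C\epsilon^3\,.
\]
Together with \eqref{eq:hardy}, this gives \eqref{eq:sealerr}.

Finally, test the sealed problem with $g=0$ and $\gamma(s)=\int_0^s\varphi$, where $\varphi\in C_c^\infty(0,1)$. Fubini's theorem gives \eqref{eq:flux}. Since $dS\le C\epsilon a\,d\theta\,ds$ on ${\rm supp}\,\chi$, we get $\abs Q\le C\epsilon^4a^3$, that is, $\abs{p_\chi'}\le C/a$. Also $p_\chi'=0$ for $s>1-\epsilon^2$, so $p_\chi$ is Lipschitz.
\end{proof}

By \eqref{eq:pois} and \eqref{eq:flux},
\begin{equation}\label{eq:SQ}
\bS[Q]=\frac{rp_\chi'}{2\mu}\,\et\otimes\be_r\,,\qquad\abs{rp_\chi'}\le C\epsilon\quad\text{in }\V_\epsilon\,.
\end{equation}

\subsection{Stokes residuals}
We now construct a velocity to accompany $(p_\chi,q_\chi)$.

\begin{proposition}[Comparison velocity]\label{prop:U}
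There is $\bU\in\bm V$ with
\begin{equation}\label{eq:Uprops}
\dv\bU=0\,,\qquad\bU=\kappa\epsilon^3\chi\,(p_\chi-q_\chi)\,\bn\ \text{ on }\Gamma_\epsilon\,,\qquad\norm{\nabla\bU-\bS[Q]}\le C\epsilon^3\,,
\end{equation}
such that the residual
\[
E(\bw):=(\bU,\bw)_{\bm V}-(p_\chi,\dv\bw)+(q_\chi,\bw\cdot\bn)_\Gamma+\int_{B_\epsilon}\bw\cdot\bn
\]
satisfies $\abs{E(\bw)}\le C\epsilon^{5/2}\norm\bw_{\bm V}$ for all $\bw\in\bm V$.
\end{proposition}

\begin{proof}
\emph{1. Extension of the wall flux.}
On the layer $\{R/2<r<R,\ s<1-\epsilon^2\}$, define $\bn$ by the formula \eqref{eq:normal} and set
\[
\tilde q(r,\theta,s)=q_\chi(2R-r,\theta,s)\,,\qquad\bW=\kappa\epsilon^3\chi(s)\Big(\frac{2r}R-1\Big)(p_\chi-\tilde q)\,\bn\,.
\]
Let $\bW=0$ in the rest of $\V_\epsilon$. On the layer $a\ge c\epsilon$, so \eqref{eq:astar} gives $\abs{R'}\le C$ and $\abs{R''}\le C/R$. Therefore the reflection $r\mapsto2R-r$ maps the layer one-to-one into $\Omega_\epsilon$, with bounded derivative and Jacobian comparable to $1$. It follows that $\norm{\nabla\tilde q}_{L^2}\le C\norm{\nabla q_\chi}_\Omega\le C$.

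On the layer, the factors $\chi$, $r/R$, $p_\chi$ and $\bn$ are bounded and have gradients at most $C/R$. Also $0\le\tilde q\le1$. Hence $\abs{\nabla\bW}\le C\epsilon^3(R^{-1}+\abs{\nabla\tilde q})$ there. Since $\norm{R^{-1}}\le C$, we obtain
\begin{equation}\label{eq:W}
\abs\bW\le C\epsilon^3\,,\qquad\norm{\nabla\bW}\le C\epsilon^3\,.
\end{equation}

\emph{2. Removal of the divergence.}
Let $\bv$ be given by Lemma \ref{lem:div} with $f=\dv\bW$, and put $\bU=\bW+\bv$. The first two claims in \eqref{eq:Uprops} hold, and $\bU\in\bm V$. By the divergence theorem and \eqref{eq:flux},
\[
F(s)=\int_{\V(s)}\dv\bW\,d\bx=Q(s)-\int_{D(s)}\bW\cdot\et\,dy\,.
\]
Thus $\abs{F-Q}\le C\epsilon^3R^2$, and \eqref{eq:Snorm} gives $\norm{\bS[F]-\bS[Q]}\le C\epsilon^3$. By \eqref{eq:div} and \eqref{eq:W},
\begin{equation}\label{eq:vshear}
\norm{\nabla\bv-\bS[Q]}\le C\epsilon^3\,,
\end{equation}
and the last claim in \eqref{eq:Uprops} follows.

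\emph{3. The residual.}
Integrate $(p_\chi,\dv\bw)$ by parts, and use $p_\chi(0)=1$ and the wall value of $\bU$. This gives $E=E_1+E_2+E_3+E_4$, where
\begin{align*}
E_1&=\mu\big(\nabla\bU-\bS[Q],\nabla\bw\big)\,,&E_2&=-\big((1-\chi)(p_\chi-q_\chi),\bw\cdot\bn\big)_\Gamma\,,\\
E_3&=\mu\big(\bS[Q],\nabla\bw\big)+(\nabla p_\chi,\bw)\,,&E_4&=\mu\big(\nabla\bU,\nabla\bw^{\rm T}\big)\,.
\end{align*}
By \eqref{eq:Uprops} and \eqref{eq:chi}, we have $\abs{E_1}\le C\epsilon^3\norm{\nabla\bw}$ and $\abs{E_2}\le C\epsilon^2\norm\bw_\Gamma$.

In $E_3$, the shear stress balances the pressure gradient on each cross section. Using \eqref{eq:SQ}, $\nabla p_\chi=J^{-1}p_\chi'\et$, and the identity $r\p_rw^{\rm t}+2w^{\rm t}=\dv_y(w^{\rm t}y)$, we find
\begin{align*}
E_3&=\int_0^1\frac{p_\chi'}2\int_{D(s)}\big(Jr\p_rw^{\rm t}+2w^{\rm t}\big)\,dy\,ds\\
&=\int_0^1\frac{p_\chi'}2\bigg(R^2\int_0^{2\pi}w^{\rm t}\big|_{r=R}\,d\theta+\int_{D(s)}(J-1)\,r\p_rw^{\rm t}\,dy\bigg)\,ds\,.
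\end{align*}
Since $\abs{Rp_\chi'}+\abs{J-1}\le C\epsilon$, the Cauchy--Schwarz inequality and \eqref{eq:area} give
\[
\abs{E_3}\le C\epsilon^{3/2}\norm\bw_\Gamma+C\epsilon^3\norm{\nabla\bw}\,.
\]

For $E_4$ we separate off a layer at the inlet. Let $\beta(s)=\max\{0,1-s/\epsilon\}$. The region $\{s<\epsilon\}$ has volume at most $C\epsilon^3$, and $\bv$ vanishes on the wall. By \eqref{eq:disk}, \eqref{eq:vshear} and \eqref{eq:SQ},
\[
\norm{\nabla(\beta\bv)}\le C\norm{\nabla\bv}_{L^2(\{s<\epsilon\})}\le C\epsilon^{5/2}\,.
\]
So $\bm Z=\bW+\beta\bv$ satisfies $\norm{\nabla\bm Z}\le C\epsilon^{5/2}$, while $\bU-\bm Z=(1-\beta)\bv$ lies in $H^1_0(\V_\epsilon)^3$. For any $\bm b\in H^1_0(\V_\epsilon)^3$, two integrations by parts give $(\nabla\bm b,\nabla\bw^{\rm T})=(\dv\bm b,\dv\bw)$. As $\dv\bU=0$, it follows that
\[
\abs{E_4}=\mu\big|(\nabla\bm Z,\nabla\bw^{\rm T})-(\dv\bm Z,\dv\bw)\big|\le C\epsilon^{5/2}\norm{\nabla\bw}\,.
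\]
The four bounds and \eqref{eq:Vnorm} complete the proof.
\end{proof}

\subsection{Error estimate}
Let $(\hat\bu,\hat p,\hat q)=(\bu^\epsilon-\bU,\,p^\epsilon-p_\chi,\,q^\epsilon-q_\chi)$. Then $\hat\bu\in\bm V$ and $\dv\hat\bu=0$. Taking $\gamma=0$ in the sealed problem shows that $(\bU,q_\chi)$ satisfies \eqref{eq:weakD} exactly. Subtracting, we obtain
\begin{subequations}
\begin{align}
(\hat\bu,\bw)_{\bm V}-(\hat p,\dv\bw)+(\hat q,\bw\cdot\bn)_\Gamma&=-E(\bw)\,,\label{eq:errS}\\
\zeta\epsilon^4(\nabla\hat q,\nabla g)_\Omega-(\hat\bu\cdot\bn,g)_\Gamma&=0
\end{align}
\end{subequations}
for all $\bw\in\bm V$ and $g\in D^{1,2}$. Choose $(\bw,g)=(\hat\bu,\hat q)$ and add the two equations:
\[
\norm{\hat\bu}_{\bm V}^2+\zeta\epsilon^4\norm{\nabla\hat q}_\Omega^2=-E(\hat\bu)\le C\epsilon^{5/2}\norm{\hat\bu}_{\bm V}\,.
\]
Therefore
\begin{equation}\label{eq:uq}
\norm{\hat\bu}_{\bm V}\le C\epsilon^{5/2}\,,\qquad\norm{\nabla\hat q}_\Omega\le C\epsilon^{1/2}\,.
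\end{equation}
Next, let $\bw$ be the field given by Lemma \ref{lem:div} for $f=\hat p$. It vanishes on the wall, so $\norm\bw_{\bm V}\le C\epsilon^{-1}\norm{\hat p}$. Equation \eqref{eq:errS} becomes
\[
\norm{\hat p}^2=-(\hat\bu,\bw)_{\bm V}-E(\bw)\le C\epsilon^{3/2}\norm{\hat p}\,,
\]
and so $\norm{\hat p}\le C\epsilon^{3/2}$.

It remains to undo the sealing. Any function $\gamma(s)$ satisfies
\begin{equation}\label{eq:lift}
\norm\gamma\le C\epsilon\norm\gamma_{\Ha}\,,\qquad\norm{r\gamma'}\le C\epsilon^2\norm\gamma_{\Ha}\,.
\end{equation}
With $\gamma=p-p_\chi$, the bounds on $\hat p$ and $\hat q$ and \eqref{eq:sealerr} give \eqref{eq:main}. By \eqref{eq:uq} and \eqref{eq:Vnorm}, we have $\norm{\nabla\hat\bu}\le C\epsilon^{5/2}$ and $\norm{\hat\bu}_\Gamma\le C\epsilon^4$. By \eqref{eq:sealerr}, \eqref{eq:chi} and \eqref{eq:lift},
\[
\norm{r(p-p_\chi)'}\le C\epsilon^{7/2}\,,\qquad\norm{\chi(p_\chi-q_\chi)-(p-q)}_\Gamma\le C\epsilon^2\,.
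\]
Together with \eqref{eq:Uprops} and \eqref{eq:SQ}, these bounds give \eqref{eq:mainvel}. This proves Theorem \ref{thm:main}.\hfill\qedsymbol

\begin{remark}[Bounded tissues]
The proof uses no $\epsilon$-uniform trace or Sobolev inequality in $\Omega_\epsilon$, and no Green's function. It applies unchanged to a bounded Lipschitz tissue domain that contains $\X((0,1])$ and agrees with $\R^3_+$ near $\X(0)$. In that case one imposes $q=q^\epsilon=0$ on a fixed open part of the outer boundary, away from $\X(0)$, and the Neumann condition on the rest.
\end{remark}

\begin{remark}[The inlet]
The term $E_4$ is the largest because Poiseuille flow exerts a shear stress on $B_\epsilon$, whereas \eqref{eq:3D3D} prescribes none. In \cite{partII} the corresponding term is treated with the inequality $\norm v_{L^2(B_\epsilon)}\le C(\epsilon\norm{\nabla v}+\norm v)$. We have avoided it because it does not hold uniformly in $\epsilon$: for $v=\beta$, its two sides are of order $\epsilon$ and $\epsilon^{3/2}$.
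\end{remark}

\section{Proof of Theorem \ref{thm:1D}}\label{sec:1Dproof}

Write $L=\abs{\log\epsilon}$. The pressure terms are bounded by \eqref{eq:main}, \eqref{eq:partIb} and \eqref{eq:lift}. In view of \eqref{eq:mainvel} and the Poincar\'e inequality in \eqref{eq:korn}, it suffices to show
\begin{equation}\label{eq:goal}
\Big\|\nabla\bU^\SB-\frac{rp'}{2\mu}\,\et\otimes\be_r\Big\|\le C\epsilon^{5/2}L\,,\qquad\norm{\epsilon^{-3}\bU^\SB-\kappa(p-q)\bn}_\Gamma\le C\epsilon L\,.
\end{equation}
We have $a\ge c\epsilon^{2/3}$ on ${\rm supp}\,\phi$, and $\abs{\phi^{(j)}}\le Ca^{-2j}$ for $j=1,2$. The part of the vessel where $\phi\ne1$ has volume at most $C\epsilon^{14/3}$ and wall area at most $C\epsilon^3$.

\subsection{Interior estimate}
Expanding the derivatives in \eqref{eq:partIa} and using \eqref{eq:astar}, we find
\[
a\abs h+a^3\abs{h'}+L^{-1}a^5\abs{h''}\le C\epsilon^{-1/2}\,.
\]
Let $m$ be either $r^2-R^2$ or $r^2-2R^2$. Then $\abs{\p_s^jm}\le C\epsilon^2a^{2-2j}$ in $\V_\epsilon$ for $j=0,1,2$. Since $\epsilon L\le Ca$ on ${\rm supp}\,\phi$, it follows that
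\[
\abs{mh}+\abs{\p_s(mh)}+r\abs{\p_r\p_s(mh)}+r\abs{\p_s^2(mh)}\le C\epsilon^{3/2}a^{-1}\,.
\]
These quantities control every term in the gradient of \eqref{eq:USB}, except for the radial derivative of the axial component. Since $\norm{a^{-1}}\le C\epsilon$, we get
\[
\Big\|\nabla\bU^\SB-\frac{rh}{2\mu}\,\et\otimes\be_r\Big\|\le C\epsilon^{5/2}\,.
\]
By \eqref{eq:lift}, \eqref{eq:partIb} and the bound $\abs{rp^\SB_s}\le C\epsilon^{1/2}$,
\[
\norm{r(h-p')}\le\norm{r(p^\SB-p)'}+\norm{r(1-\phi)p^\SB_s}\le C\epsilon^{5/2}L+C\epsilon^{1/2}\epsilon^{7/3}\,.
\]
This proves the first half of \eqref{eq:goal}.

\subsection{Boundary estimate}
The ansatz \eqref{eq:USB} is axisymmetric, so here we do need the angular variation of $q^\SB$. We recover the bound from \cite{partI} that is quoted in \cite[Lemma 5.2]{partII}.

Extend the centerline by $\X(-t)=\X(t)^*$. The extension is $C^{1,1}$, and \eqref{eq:cGamma} gives $\abs{\X(s)-\X(t)}\ge c_\Gamma\abs{s-t}$ for $s\in[0,1]$ and $t\in[-1,1]$. For $\bx=\X(s)+R\be_r$ we have
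\[
\abs{\bx-\X(t)}^2=\abs{\X(s)-\X(t)}^2+R^2+2R\,\be_r\cdot\big(\X(s)-\X(t)\big)\,.
\]
Since $\be_r$ and $\p_\theta\be_r$ are orthogonal to $\X'(s)$, the last term and its $\theta$-derivative are $O(R\abs{s-t}^2)$. Therefore
\[
\big|\p_\theta\abs{\bx-\X(t)}^{-1}\big|\le\frac{CR}{\abs{s-t}+R}\,,
\]
and the integral of the right side over $t\in[-1,1]$ is at most $C\epsilon L$. By \eqref{eq:qSB} and \eqref{eq:partIa}, it follows that $\abs{q^\SB-\langle q^\SB\rangle}\le C\epsilon^{1/2}L$ on $\Gamma_\epsilon$.

On the wall, \eqref{eq:USB} reduces to $\bU^\SB=(16\mu R)^{-1}(R^4h)'\,\be_r$. Using \eqref{eq:pSB}, we may write
\begin{align*}
\epsilon^{-3}\bU^\SB-\kappa(p-q)\bn&=\kappa\phi\big[(p^\SB-q^\SB)-(p-q)\big]\be_r+\kappa\phi\big[q^\SB-\langle q^\SB\rangle\big]\be_r\\
&\quad+\frac{a^3\phi'p^\SB_s}{16\mu}\,\be_r+\kappa(p-q)(\phi\be_r-\bn)\,.
\end{align*}
In $L^2(\Gamma_\epsilon)$, the first two terms are $O(\epsilon L)$, by \eqref{eq:partIb} and the bound just proved. The third is at most $C\epsilon^{-1/2}$ on a set of area $O(\epsilon^3)$, so its norm is $O(\epsilon)$. In the fourth, $\abs{p-q}\le1$ by Lemma \ref{lem:sealed}, and $\abs{\phi\be_r-\bn}\le1-\phi+C\phi\,\epsilon/a$ by \eqref{eq:normal}. By \eqref{eq:area}, its norm is $O(\epsilon^{3/2})$. This proves the second half of \eqref{eq:goal}, and Theorem \ref{thm:1D} follows.\hfill\qedsymbol

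\appendix
\section{Inequalities}\label{sec:app}

We use the following theorem of Bogovski\u{\i} \cite{bogovskii}; see \cite[Lemma III.3.1]{galdi} or \cite{duran}.

\begin{theorem}[Bogovski\u{\i}]\label{thm:bog}
Let $\mathcal C\subset\R^3$ be a bounded domain that is star-shaped with respect to every point of a ball of radius $\rho$. If $f\in L^2(\mathcal C)$ has mean zero, there is $\bm b\in H^1_0(\mathcal C)^3$ with $\dv\bm b=f$ and $\norm{\nabla\bm b}_{L^2(\mathcal C)}\le K\norm f_{L^2(\mathcal C)}$. The constant $K$ depends only on an upper bound for ${\rm diam}(\mathcal C)/\rho$.
\end{theorem}

\subsection{Inverse of the divergence}
We prove Lemma \ref{lem:div} in three steps.

\emph{1. Star-shaped cells.}
Let $N=\lceil1/\epsilon\rceil$ and $t_k=k^2/N^2$. In the flat coordinates $(y,s)$, consider the cells
\[
\mathcal C_k=\{(y,s):s\in I_k,\ \abs y<R(s)\}\,,\qquad I_k=(1-t_k,1-t_{k-1})\,,\qquad k=1,\dots,N\,.
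\]
We have $\abs{I_k}\asymp k\epsilon^2$ and $R\le Ck\epsilon^2$ on $I_k$, so ${\rm diam}(\mathcal C_k)\le Ck\epsilon^2$. Put $\alpha=a^2$. We claim that, for $s\in I_k$ and $s_0$ in the left half of $I_k$,
\begin{equation}\label{eq:tangent}
\alpha(s)+\alpha'(s)(s_0-s)\ge c\,t_k\,.
\end{equation}
If $s\le1-\delta$, the left side is at least $a_0^2-C\epsilon$. If $s>1-\delta$, then by \eqref{eq:spheroidal} and \eqref{eq:slope} it equals
\[
1-s^2-2s(s_0-s)+O(\epsilon t_k)=1-s_0^2+(s-s_0)^2+O(\epsilon t_k)\,,
\]
and $1-s_0^2\ge t_k/2$. This proves the claim.

Now let $\abs{y_0}^2<c\,\epsilon^2t_k$, with the constant $c$ of \eqref{eq:tangent}, and let $(y,s)\in\mathcal C_k$. Set $(y_\lambda,s_\lambda)=\lambda(y,s)+(1-\lambda)(y_0,s_0)$. By \eqref{eq:tangent}, the function $\lambda^{-1}\big(\epsilon^2\alpha(s_\lambda)-\abs{y_0}^2\big)$ has negative derivative on $(0,1]$. Comparison with $\lambda=1$ gives
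\[
\epsilon^2\alpha(s_\lambda)\ge\lambda\epsilon^2\alpha(s)+(1-\lambda)\abs{y_0}^2>\lambda\abs y^2+(1-\lambda)\abs{y_0}^2\ge\abs{y_\lambda}^2\,.
\]
So $\mathcal C_k$ is star-shaped with respect to every such $(y_0,s_0)$. These points fill a cylinder containing a ball of radius comparable to $k\epsilon^2$. Theorem \ref{thm:bog} therefore applies to all the cells, the tip $\mathcal C_1$ included, with one constant.

\emph{2. The case $F\equiv0$.}
Here $Jf$ has mean zero on each cell. Solve $\dv_{(y,s)}\bm b=-Jf$ in $H^1_0(\mathcal C_k)^3$ for each $k$, and glue the solutions together. Define
\[
\bv=J^{-1}(b_1\be_1+b_2\be_2)+b_3\et\in H^1_0(\V_\epsilon)^3\,.
\]
Then $\dv\bv=-f$ by \eqref{eq:graddiv}. Since $k_1,k_2\in C^1$, we have $\abs{\nabla\bv}\le C(\abs{\nabla\bm b}+\abs{\bm b})$. The cells are disjoint, so Theorem \ref{thm:bog} and \eqref{eq:disk} give $\norm{\nabla\bv}\le C\norm f$.

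\emph{3. The general case.}
The Cauchy--Schwarz inequality gives $(F')^2\le CR^2\int_{D(s)}f^2\,dy$. Since $R^2\asymp\epsilon^2(1-s)$, the second inequality in \eqref{eq:hardy} yields
\begin{equation}\label{eq:Fbound}
\int_0^1\bigg(\frac{(F')^2}{1-s}+\frac{F^2}{(1-s)^3}\bigg)\,ds\le C\epsilon^2\norm f^2\,.
\end{equation}
By \eqref{eq:Snorm}, it follows that $\norm{\bS[F]}\le C\epsilon^{-1}\norm f$. Next, \eqref{eq:graddiv} and the bound $\abs{R'/R}\le C/(1-s)$ give
\[
\abs{\nabla\bv_F-\bS[F]}=J^{-1}\abs{\p_s\bv_F}\le\frac C{R^2}\Big(\abs{F'}+\frac{\abs F}{1-s}\Big)\,.
\]
Squaring, integrating and using \eqref{eq:Fbound}, we obtain $\norm{\nabla\bv_F-\bS[F]}\le C\norm f$. Thus $\bv_F\in H^1(\V_\epsilon)^3$, and $\norm{\dv\bv_F}\le C\norm f$ because $\bS[F]$ is trace free.

The field $\bv_F$ vanishes on the wall and has flux $F(s)$ through $D(s)$. Hence $f+\dv\bv_F$ has integral zero over every $\V(s)$. Apply step 2 to this function and add the result to $\bv_F$. The sum has all the required properties.\hfill\qedsymbol

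\subsection{Korn inequality}
The second inequality of Lemma \ref{lem:korn} follows by integrating \eqref{eq:disk} in $s$ and using \eqref{eq:area}.

For the first, let $A=\nabla\bw-\E(\bw)$, and let $\bar A(s)$ be its average over $D(s)$ with respect to $J\,dy$. Each entry $f=A_{ij}-\bar A_{ij}$ has $F\equiv0$. So Lemma \ref{lem:div} gives $\bv\in H^1_0(\V_\epsilon)^3$ with $\dv\bv=-f$ and $\norm{\nabla\bv}\le C\norm f$. In Cartesian coordinates, $\p_kA_{ij}=\p_j\E_{ik}-\p_i\E_{jk}$ as distributions, where $\E=\E(\bw)$. Therefore
\[
\norm f^2=-(A_{ij},\dv\bv)=\sum_k\big[(\E_{jk},\p_iv_k)-(\E_{ik},\p_jv_k)\big]\le C\norm{\E(\bw)}\norm f\,.
\]
This shows that $\norm{\nabla\bw-\bar A}\le C\norm{\E(\bw)}$.

It remains to bound $\bar A$. For $i=1,2$ and almost every $s$, the divergence theorem in the disk gives
\[
\int_{D(s)}(\nabla\bw)\be_i\,dy=\int_0^{2\pi}y_i\,\bw\big|_{r=R}\,d\theta\,.
\]
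A skew-symmetric $3\times3$ matrix satisfies $\abs{\bar A}^2\le2\big(\abs{\bar A\be_1}^2+\abs{\bar A\be_2}^2\big)$. Hence
\[
R^2\abs{\bar A(s)}^2\le C\int_{D(s)}\abs{\nabla\bw-\bar A}^2\,dy+C\int_0^{2\pi}\abs{\bw(R,\theta,s)}^2\,d\theta\,.
\]
Integrate in $s$, and note that $d\theta\,ds\le C\epsilon^{-2}\,dS$ by \eqref{eq:area}. We obtain $\norm{\bar A}\le C\big(\norm{\E(\bw)}+\epsilon^{-1}\norm\bw_\Gamma\big)$, which completes the proof.\hfill\qedsymbol

\end{document}
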